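\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\cO{{\mathcal O}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cY{{\mathcal Y}}
\newcommand\fm{{\mathfrak m}}
\newcommand\bP{{\mathbb P}}
\newcommand\bC{{\mathbb C}}
\newcommand\gr{\operatorname{gr}}
\newcommand\rk{\operatorname{rank}}
\let\ep=\varepsilon
\newcommand\step[2]{\medskip\noindent$\bullet$ {\bf Step #1.} \emph{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exterior powers and partial algebraicity]{Exterior Powers of Conormal Bundles\\ and Partial Algebraicity in K\"ahler Geometry}
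\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent This note is about the algebraicity criterion of Ou \cite{Ou} and Cao--P\u aun \cite{CP25}. It has three aims: to extend the criterion to a bound for the dimension of the algebraic part of an analytic germ, to show that the extension is optimal, and to apply it to foliations.

The following data are fixed throughout. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and let $C\subset X$ be a connected compact submanifold. Let $C_0\subset C$ be the complement of an analytic subset of codimension at least two, and let $S_0\subset X$ be a connected, locally closed submanifold containing $C_0$. We write $N$ for the normal bundle of $C_0$ in $S_0$ and $r$ for its rank. An irreducible, locally closed analytic subset of $X$ is called \emph{algebraic} if it has the same dimension as its Zariski closure.

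\begin{theorem}[{\cite[Thm 1.3]{Ou}, \cite[Thm 1.3]{CP25}}]\label{old}
If $S_0$ is not algebraic, then $N^*$ is pseudo-effective (psef).
\end{theorem}

\noindent This extends to K\"ahler manifolds the criteria of \cite{Bos01, BM16, CP19, Dru}. It detects only the case where all of $S_0$ is algebraic. To measure the intermediate cases, we put
\[
a:=\max\{\dim Z-\dim C\},\qquad t:=r-a,
\]
where $Z$ runs over the algebraic irreducible analytic subsets of $S_0$ containing $C_0$. We call $t$ the \emph{transcendental rank}. The hypothesis of Theorem \ref{old} is $t\geq1$.

Let $\pi:G_p\to C_0$ be the bundle of $p$-dimensional subspaces of the fibers of $N$, and let $E\subset\pi^*N$ be the tautological subbundle. Then $\det E^*$ is the restriction of the tautological line bundle of $\Lambda^pN^*$ under the Pl\"ucker embedding. Our main result is the following.

\begin{theorem}\label{main}
Let $1\leq p\leq t$.
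\begin{enumerate}
\item The line bundle $\det E^*$ on $G_p$ has a singular metric with semipositive curvature current.
\item Let $Y$ be a connected complex manifold, let $f:Y\to G_p$ be a holomorphic map which is a submersion at some point, and let $Q$ be a quotient vector bundle of $f^*E^*$. For every $\ep>0$, the line bundle $f^*\det E^*\otimes\det Q$ has a singular metric with curvature at least $-\ep f^*\pi^*\omega$.
\end{enumerate}
In particular, if $1\leq p\leq r$ and $\det E^*$ is not psef on $G_p$, then $S_0$ contains an algebraic subset $Z\supset C_0$ with $\dim Z\geq\dim S_0-p+1$.
\end{theorem}

\noindent Theorem \ref{old} is the case $p=1$ of (1). Even there we gain a little: the metric is semipositive, whereas \cite[Def.~2.4]{CP25} allows an arbitrarily small negative part. For $1<p<t$ we know of no earlier statement of this kind, even when $X$ is projective.

\medskip

\noindent One might hope that $N^*$ is nef when $t=r$. Our second result shows that this is false, and that Theorem \ref{main} gives the only constraint when $C$ is a rational curve.

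\begin{theorem}\label{curves}
Let $C$ be a curve, and let $\ell_1\geq\dots\geq\ell_r$ be the Harder--Narasimhan slopes of $N^*$, repeated according to rank. Then
\begin{equation}\label{ineq}
\sum_{i=1}^t\min(\ell_i,2\ell_i)\geq0.
\end{equation}
Conversely, let $0\leq t\leq r$ and let $\ell_1\geq\dots\geq\ell_r$ be integers satisfying \eqref{ineq}. Then there is a triple $\bP^1\subset S_0\subset X$, with $X$ projective, which has conormal bundle $\bigoplus\cO(\ell_i)$ and transcendental rank $t$.
\end{theorem}

\noindent The factor $2$ is familiar from the inequalities of Nakayama \cite{Nak} and Ando \cite{An} for the normal bundle of an exceptional curve. The weights $1$ and $2$ used in Section \ref{proof} are modelled on theirs.

\medskip

\noindent Thirdly, let $\cF\subset T_X$ be a foliation of rank $r$ with regular locus $X_0$. Its \emph{algebraic rank} is the largest rank of a subfoliation induced by a meromorphic map.

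\begin{cor}\label{fol}
If $\cF$ has algebraic rank at most $r-p$, where $p\geq1$, then assertions {\rm(1)} and {\rm(2)} of Theorem \ref{main} hold for the bundle $\cF|_{X_0}$ in place of $N$.
\end{cor}

\noindent For $p=1$ we recover the criterion for foliations in \cite{Ou, CP25}. For $p=r$, assertion (1) says that a foliation whose canonical bundle is not psef has positive algebraic rank. This is known from \cite{CP19} and \cite[Thm 5.1]{CP25}, where the leaves obtained are moreover shown to be rationally connected; we do not recover that property. The corollary supplies the whole range between these two results. Other lower bounds for the algebraic rank, in terms of the positivity of $\det\cF$ on projective varieties, are due to Araujo--Druel \cite{AD} and Liu \cite{Liu}.

\medskip

\noindent Here is an outline of the proof. Following Bost \cite{Bos04} and Ou, we use Demailly's mass concentration \cite{Dem93} to produce quasi-psh functions which are very singular along $C_0$ in $S_0$. For $p=1$ it is enough that they are not identically $-\infty$ on $S_0$. In general we must know that they have large Lelong numbers only along sets of codimension at least $t$. This is done in Section \ref{potentials}. We keep track of the small amount of Monge--Amp\`ere mass which is lost, rescale the currents recording the loss, and apply Siu's theorem to their limits. The argument is an analytic counterpart of the differentiation method of \cite{EKL}.

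We then restrict such a function to $p$-dimensional germs tangent to the subspaces $E$. On a general germ it has an isolated non-integrable point. Berndtsson's theorem \cite{Ber} gives a positively curved metric, in the spirit of \cite{Kaw, BL}. The germs cannot be chosen globally. However, the metric is given by residues similar to the measure of \cite{Ohs}, and these depend only on the tangent spaces of the germs.

\section{Some Preliminary Results}

If $C$ is a point, Theorem \ref{main} is clear, so we assume $\dim C\geq1$. Removing $C\setminus C_0$ from $S_0$, we may also assume that $C_0$ is closed in $S_0$.

We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $\log|z|^2$ has Lelong number $1$. The ideal $\cI(\varphi)$ consists of the germs $f$ such that $|f|^2e^{-\varphi}$ is integrable. It is trivial where $\nu(\varphi,\cdot)<1$, by Skoda's lemma. We say that $\varphi$ has \emph{analytic singularities} if locally $\varphi=\gamma\log\sum|g_i|^2+v$, where $\gamma>0$, the $g_i$ are holomorphic, $v$ is bounded, and $v$ becomes continuous after any pull-back making the ideal $(g_i)$ invertible. This property is preserved by pull-backs which are not identically $-\infty$.

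Let $T$ be a closed positive current of bidimension $(e,e)$ and let $\rho$ be a psh function with an isolated analytic singularity at $x$. We denote by $\nu(T,\rho)$ the mass at $x$ of $T\wedge(dd^c\rho)^e$. It is upper semicontinuous in $T$. By Demailly's comparison theorems, this mass does not decrease if some of the factors $\rho$ are replaced by weights of the same kind which are more singular on the support of $T$. For these facts, and for the theorems of Siu and Skoda--El Mir, see \cite[Ch.~III]{Dem}. We also need the following results.

\begin{proposition}\label{known}\
\begin{enumerate}
\item[(a)] \cite[\S3]{Dem92} Let $\varphi$ be $\omega$-psh on $X$ and let $\delta>0$. For $m\gg0$ there is a $(1+\delta)\omega$-psh function $\varphi_m\geq\varphi-O(1)$ with analytic singularities, locally of the form $\frac1m\log\sum|g_i|^2+O(1)$ with $g_i\in\cI(m\varphi)$.
\item[(b)] \cite[Thm 1.4 and \S3]{Bou} On a compact K\"ahler $n$-fold, a lower bound $T_{ac}^n\geq c\,\omega^n$ is preserved by weak limits of closed positive $(1,1)$-currents. If $\int T_{ac}^n>v>0$, then on some K\"ahler modification the class of $T$ is the sum of a K\"ahler class of volume at least $v$ and an effective real divisor.
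\item[(c)] \cite[Thm 1.1]{Ber} Let $B\subset\bC^p$ be a ball, let $\Phi$ be psh near $Y\times\overline B$, and let $\xi_y=\sum_{|\alpha|<M}\xi_\alpha(y)\partial^\alpha|_{0}$ have holomorphic coefficients. Let $\|\xi_y\|$ be the norm of $\xi_y$ as a functional on the holomorphic functions in $L^2(B,e^{-\Phi(y,\cdot)})$. Then $\log\|\xi_y\|$ is psh in $y$, or identically $-\infty$.
\end{enumerate}
\end{proposition}

\noindent In (a), the continuity required above holds because $e^{m\varphi_m}$ is obtained from local Bergman kernels by a smooth partition of unity. Statement (c) is proved in \cite{Ber} for smooth weights. For a decreasing sequence of smooth psh weights converging to $\Phi$, the norms of $\xi_y$ decrease to $\|\xi_y\|$ by Montel's theorem, which gives the general case.

The manifold $G_p$ lies in the Grassmann bundle of $N_{C/X}$, which is compact K\"ahler. We fix a K\"ahler form $\Omega$ on the latter. The metric $\omega$ induces a metric on $\det E^*$ over this compact bundle, so its curvature $\vartheta$ and the form $\pi^*\omega$ are bounded by a multiple of $\Omega$.

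\begin{lemma}\label{compact}
After adding constants, any sequence of $\Omega$-psh functions on $G_p$ has a subsequence converging in $L^1_{\rm loc}$ to an $\Omega$-psh function. In particular, the Lelong numbers of such functions at a given point are bounded.
\end{lemma}

\begin{proof}
Let $e$ be the dimension of the fibers of $\pi$ and let $V$ be their volume. The closed semipositive form $V^{-1}\pi_*\Omega^{e+1}$ on $C_0$ extends to a closed positive current on $C$ by \cite{Har}. Write it as $\alpha+dd^cg$, with $\alpha$ smooth on $C$; then $g$ is smooth on $C_0$.

If $u$ is $\Omega$-psh and $\bar u=V^{-1}\pi_*(u\,\Omega^e)$, then $\bar u+g$ defines an $\alpha$-psh function on $C_0$, which extends to $C$. Normalize $u$ so that this extension has supremum $0$. The functions $\bar u$ are then locally bounded above and bounded in $L^1_{\rm loc}(C_0)$, uniformly in $u$. On a fiber we have $\sup u\leq\bar u+K$, with $K$ locally uniform on $C_0$. Thus the functions $u$ are locally uniformly bounded above, and no sequence of them tends to $-\infty$ locally uniformly.
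\end{proof}

The next lemma is \cite[Prop.~4.2]{CP25}. It follows quickly from the previous one.

\begin{lemma}\label{izumi}
Fix $o\in C_0$. There is a constant $K$ such that every $2\omega$-psh function $\psi$ on $X$ with analytic singularities and $\psi|_{S_0}\not\equiv-\infty$ satisfies
\[
\nu(\psi|_{S_0},o)\leq K\big(1+\nu(\psi|_{S_0},C_0)\big).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the generic Lelong number along $C_0$. Pull $2\omega+dd^c\psi$ back to the blow-up of $S_0$ along $C_0$, whose exceptional divisor is $G_1$. Subtract $\nu[G_1]$ and restrict to $G_1$. We obtain a positive current $2\pi^*\omega+\nu\vartheta+dd^cu$, whose Lelong number at any point over $o$ is at least $\nu(\psi|_{S_0},o)-\nu$. For a fixed constant $K'$, the function $u/(K'(1+\nu))$ is $\Omega$-psh, and Lemma \ref{compact} applies.
\end{proof}

We will use Kiselman's attenuation of singularities (compare \cite{Dem92}) in the following form.

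\begin{lemma}\label{atten}
There is a constant $K$ with the following property. For every $\omega$-psh function $\phi$ on $X$ and every small $b>0$, there is a $(1+Kb)\omega$-psh function $\phi^b$ such that, in any local coordinates and for $\tau_0$ small,
\[
\phi^b(y)=\inf_{0<\tau\leq\tau_0}\big(M(y,\tau)-b\log\tau^2\big)+O(1),\qquad M(y,\tau):=\sup_{|y'-y|\leq\tau}(\phi+g)(y').
\]
Here $g$ is a local potential of $\omega$.
\end{lemma}

\begin{proof}
Fix finitely many charts $U_i''\Subset U_i'\Subset U_i$, with potentials $g_i$, such that the $U''_i$ cover $X$. By the minimum principle \cite{Kis}, the function
\[
u_i=\inf_{0<\tau\leq b}\big(M_i(\cdot,\tau)-b\log\tau^2\big)-g_i
\]
is $\omega$-psh near $\overline{U_i'}$. The coordinate changes and the $g_i$ are Lipschitz. Hence $M_i(\cdot,\tau/K_0)-g_i\leq M_j(\cdot,\tau)-g_j+K_0b$ on the overlaps for $\tau\leq b$, and so $u_i\leq u_j+K_1b$. The constants depend only on the charts.

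Let $\chi_i$ be a cut-off function supported in $U_i'$ and equal to $1$ on $U_i''$. Put $\phi^b=\max(u_i+2K_1b\chi_i)$, the maximum at $y$ being taken over the $i$ with $y\in U_i'$. Near $\partial U_i'$ the $i$-th term is dominated by another one, so $\phi^b$ is $(1+Kb)\omega$-psh. The same comparison shows that changing the coordinates, the potential or $\tau_0$ modifies the infimum by a bounded function.
\end{proof}

\section{Quasi-psh functions with poles along the algebraic part}\label{potentials}

\noindent The goal of this section is the following statement.

\begin{theorem}\label{pot}
Assume $t\geq1$, and let $0<\ep<1$ and $m\geq1$. There is an $\ep\omega$-psh function $\psi$ on $X$ with analytic singularities such that $\nu(\psi|_{S_0},C_0)\geq m$, and such that every irreducible component containing $C_0$ of
\[
L:=\{x\in S_0:\nu(\psi|_{S_0},x)\geq1\}
\]
has dimension at most $\dim C+a$. In particular $\psi|_{S_0}\not\equiv-\infty$.
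\end{theorem}

\begin{proof}
Let $d=\dim S_0$ and $q=n-d$. We have $q\geq1$, since $S_0$ is not algebraic. Fix $o\in C_0$ and a small coordinate ball $U\subset X$ centered at $o$, with coordinates $(z,w)\in\bC^d\times\bC^q$, in which $S:=S_0\cap U$ is $\{w=0\}$ and $C_0\cap U$ is linear. For $x=(z_0,0)\in S$ and $k\geq1$ set
\[
\rho_{x,k}=\frac1k\log\big(|z-z_0|^{2k}+|w|^2\big).
\]
Then $(dd^c\rho_{x,k})^n=k^{-q}\delta_x$, and $\rho_{x,l}\leq\rho_{x,k}+O(1)$ for $l\leq k$. Let $V=\int_X\omega^n$. We fix $\lambda>2$, to be chosen at the end.

\step{one}{For $k\gg0$ there are an $\omega$-psh function $\phi_k$, a modification $\mu_k:X_k\to X$, a K\"ahler form $\theta_k$ and an effective real divisor $D_k$ on $X_k$ with}
\begin{gather*}
\mu_k^*(\omega+dd^c\phi_k)=\theta_k+[D_k],\qquad \phi_k\leq\lambda\rho_{o,k}+O(1)\ \text{ near } o,\\
\int\theta_k^n\geq V-2\lambda^nk^{-q}.
\end{gather*}
Let $\rho^\delta$ be a regularized maximum of $\rho_{o,k}$ and $\log\delta$. For small $\delta$, the measure $(dd^c\rho^\delta)^n$ is smooth, is supported near $o$, and has mass $k^{-q}$. By Yau's theorem \cite{Yau} we can solve
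\[
(\omega+dd^cu_\delta)^n=(1-\lambda^nk^{-q}/V)\,\omega^n+(\lambda\,dd^c\rho^\delta)^n,\qquad\sup u_\delta=0.
\]
The comparison principle on a fixed ball around $o$ gives $u_\delta\leq\lambda\rho^\delta+K$ there, with $K$ independent of $\delta$. So an $L^1$ limit $u$ satisfies $u\leq\lambda\rho_{o,k}+O(1)$. By Proposition \ref{known}(b) it also satisfies $\int(\omega+dd^cu)_{ac}^n\geq V-\lambda^nk^{-q}$.

Pull $\omega+dd^cu$ back to a principalization of the ideal $(z)^k+(w)$, and subtract the divisor of poles of $\lambda\rho_{o,k}$. The result is a positive current with the same absolutely continuous part. We apply Proposition \ref{known}(b) to it and add the divisor back. The $dd^c$-lemma then provides $\phi_k$.

\medskip

For $1\leq j\leq n$, consider the closed positive $(j,j)$-currents
\[
\Theta_{j,k}=(\mu_k)_*\big([D_k]\wedge\theta_k^{j-1}\big).
\]
Since $D_k\equiv\mu_k^*\omega-\theta_k$, their masses form a telescoping sum:
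\[
\sum_j\int_X\Theta_{j,k}\wedge\omega^{n-j}=V-\int\theta_k^n\leq2\lambda^nk^{-q}.
\]
From now on $k$ runs along a subsequence for which each $k^q\Theta_{j,k}$ converges weakly. The limits $\Theta_j$ are closed positive currents on $X$. On $U$ we write $\Theta_j=\Theta_j'+\Theta_j''$ with $\Theta'_j={\bf 1}_S\Theta_j$. Both terms are closed by the Skoda--El Mir theorem. We define the analytic set
\[
A=\bigcup_{j=1}^n\{x\in S:\nu(\Theta_j',x)\geq1/n\}.
\]

\step{two}{Every irreducible component of $A$ is algebraic.}
Let $Z$ be a component of $\{\nu(\Theta_j',\cdot)\geq1/n\}$ and let $W$ be its Zariski closure. Let $\nu_0$ be the generic Lelong number of $\Theta_j$ along $W$. By Siu's theorem on $X$, a very general point $x\in Z$ satisfies $\nu(\Theta_j,x)=\nu_0$. We may also assume that $x$ is a smooth point of $W$ and lies on no other component.

The generic Lelong numbers of $\Theta_j'$ and $\Theta_j''$ along the germ $(W,x)$ add up to $\nu_0$, and each is at most the corresponding Lelong number at $x$. Both inequalities are therefore equalities. Thus $\nu(\Theta_j',\cdot)\geq1/n$ on $(W,x)$, which means that $(W,x)=(Z,x)$.

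\step{three}{If $x\in S$ and $\phi_k\leq\rho_{x,k}+O(1)$ near $x$, then}
\[
\sum_j\nu(\Theta_{j,k},\rho_{x,k})\geq k^{-q}.
\]
We drop the index $k$ and write $\rho=\rho_{x,k}$. A further blow-up leaves $\theta$ semipositive and does not change the currents $\Theta_{j,k}$. So over a ball around $x$ we may assume that $\mu^*dd^c\rho=\gamma+[P]$, where $\gamma\geq0$ is smooth and $P$ is an effective divisor lying over $x$. Write $D=D'+D''$, where $D'$ collects the components lying over $x$. The hypothesis gives $D'\geq P$.

Put $R_j=\mu_*\theta^j$. A closed positive current of positive bidimension has no mass at a point. By the projection formula we get, for $j<n$,
\[
\nu(R_j,\rho)=P\cdot\theta^j\gamma^{n-j-1},\qquad\nu(\Theta_{j,k},\rho)=P\cdot D''\cdot\theta^{j-1}\gamma^{n-j-1}.
\]
Over the ball we have $\theta+D''\equiv-D'$ and $\gamma\equiv-P$, and the cycles $P$ and $D'$ are compact. Hence, for $1\leq j<n$,
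\[
\nu(R_j,\rho)+\nu(\Theta_{j,k},\rho)=D'\cdot\theta^{j-1}\gamma^{n-j}\geq P\cdot\theta^{j-1}\gamma^{n-j}=\nu(R_{j-1},\rho).
\]
For $j=n$ we have directly $\nu(\Theta_{n,k},\rho)=D'\cdot\theta^{n-1}\geq\nu(R_{n-1},\rho)$. We add these inequalities and use $\nu(R_0,\rho)=k^{-q}$.

\step{four}{Suppose that $x_k\to x$ in $S$ along a subsequence, and that $\phi_k\leq\rho_{x_k,k}+O(1)$ near $x_k$ for each $k$. Then $x\in A$.}
Fix $l$. For $k\geq l$, Step three and the comparison theorem give $\sum_j\nu(k^q\Theta_{j,k},\rho_{x_k,l})\geq1$. Translating by $x-x_k$ and using semicontinuity, we obtain
\[
\sum_j\nu(\Theta_j,\rho_{x,l})\geq1\qquad\text{for all } l.
\]
On $S$ the weight $\rho_{x,l}$ does not depend on $l$, so $\nu(\Theta_j',\rho_{x,l})=\nu(\Theta_j',x)$. It remains to show that $\nu(\Theta_j'',\rho_{x,l})\to0$ as $l\to\infty$. For $j=n$ this number is zero.

For $j<n$, the current $T=\Theta_j''\wedge(dd^c\rho_{x,1})^{n-j-1}$ has bidimension $(1,1)$ and puts no mass on $S$. Let $\chi\geq0$ be a cut-off function with small support, equal to $1$ near $x$. By the comparison theorem,
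\[
\nu(\Theta_j'',\rho_{x,l})\leq\int\chi\,T\wedge dd^c\rho_{x,l}=\int\rho_{x,l}\,T\wedge dd^c\chi.
\]
On the support of $dd^c\chi$, the functions $\rho_{x,l}$ are uniformly bounded and tend to $0$ outside $S$. We conclude by dominated convergence.

\step{five}{For $k\gg0$ there is a $2\omega$-psh function $\psi_k$ with analytic singularities such that $\nu(\psi_k|_S,o)\geq\lambda-2$, and such that $\nu(\psi_k|_S,x)\geq1$ implies $\phi_k\leq\rho_{x,k}+O(1)$ near $x$.}
Here the Lelong numbers of the function $-\infty$ are taken to be infinite. Apply Lemma \ref{atten} to $\phi_k$ with $b=1/k$. Then apply Proposition \ref{known}(a) to $\phi_k^b$, with a large index $m'$, and call the result $\psi_k$. It is $2\omega$-psh if $k$ is large.

For $y=(z,w)$ near $o$, take $\tau=\max(|z|^k,|w|)$ in the infimum. On the ball of center $y$ and radius $\tau$ we have $\rho_{o,k}\leq\frac1k\log\tau^2+O(1)$. Therefore $\phi_k^b\leq(\lambda-1)\rho_{o,k}+O(1)$. The ideal $\cI(m'(\lambda-1)\rho_{o,k})$ is monomial, and it contains $z^\alpha$ only if $|\alpha|+d+kq>m'(\lambda-1)$. Hence $\nu(\psi_k|_S,o)\geq\lambda-2$ for $m'\geq d+kq$.

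Now suppose that $\nu(\psi_k|_S,x)\geq1$, where $x=(z_0,0)$. Then also $\nu(\phi^b_k|_S,x)\geq1$. Normalize the local potential so that $M\leq0$. For $y=(z,0)$ with $\delta=|z-z_0|>0$ small, there is $\tau\leq\tau_0$ with
\[
M(y,\tau)\leq b\log\tau^2+\log\delta^2+O(1).
\]
We claim that $M(y,\delta^k)\leq\log\delta^2+O(1)$. If $\tau\geq\delta^k$, this follows from the monotonicity of $M$. If $\tau<\delta^k$, we use $M(y,\tau)\leq b\log(\tau/\tau_0)^2$ and $M(y,\tau_0)\leq0$. The convexity of $M$ in $\log\tau$ gives $M(y,\delta^k)\leq b\log(\delta^k/\tau_0)^2$, and the claim follows since $bk=1$.

By the maximum principle, $\phi_k\leq\log\delta^2+O(1)$ on $\{|z-z_0|\leq\delta,\ |w|\leq\delta^k\}$. This says that $\phi_k\leq\rho_{x,k}+O(1)$.

\step{six}{Conclusion.}
Let $Z$ be a component of $A$ containing $C_0\cap U$, with Zariski closure $W$. By Step two, the component of $W\cap S_0$ containing $Z$ is algebraic of dimension $\dim Z$, and it contains $C_0$. So $\dim Z\leq\dim C+a$. Therefore $A$ has dimension at most $\dim C+a$ at a general point $o'\in C_0\cap U$. Choose an affine subspace $\Pi\subset S$ of codimension $\dim C+a$ through $o'$, and a small sphere in $\Pi$ centered at $o'$ which does not meet $A$.

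By Steps four and five, the analytic set $L_k=\{\nu(\psi_k|_{S_0},\cdot)\geq1\}$ misses this sphere for $k\gg0$. So $L_k\cap\Pi$ is finite near $o'$, and the components of $L_k$ containing $C_0$ have dimension at most $\dim C+a<d$. In particular $\psi_k|_{S_0}\not\equiv-\infty$. Lemma \ref{izumi} gives $\nu(\psi_k|_{S_0},C_0)\geq2m/\ep$, provided that $\lambda$ was chosen large enough. The function $\psi=\frac\ep2\psi_k$ has the required properties, since $L\subset L_k$.
\end{proof}

\section{Positivity of residue metrics}

\noindent In this section we work with the following data.
\begin{enumerate}
\item[(i)] $Y$ is a connected closed submanifold of codimension $p$ in a complex manifold $\cY$, with ideal $\fm$.
\item[(ii)] $\Phi$ is a psh function on $\cY$ with analytic singularities, and $Y$ is an irreducible component of the zero set of $\cI(\Phi)$.
\item[(iii)] $J$ is an ideal with zero set $Y$ which contains $\cI(\Phi)$. In suitable local coordinates $(y,\zeta)$ with $Y=\{\zeta=0\}$, it is generated by monomials in $\zeta$.
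\end{enumerate}
Then $\gr(\cO/J):=\bigoplus_i(\fm^i+J)/(\fm^{i+1}+J)$ is a vector bundle on $Y$. Let $R$ be its rank, and put
\[
\Lambda=\det(\fm/\fm^2)^{\otimes R}\otimes\det\gr(\cO/J).
\]

\begin{proposition}\label{residue}
The line bundle $\Lambda$ has a singular metric $h_\Phi$ with semipositive curvature and with the following properties.
\begin{enumerate}
\item[(a)] At a general point $y\in Y$, it depends only on the germ of $(\cY,Y,\Phi,J)$ at $y$, and it is invariant under isomorphisms of such germs.
\item[(b)] There is a constant $0<\tau\leq R$, determined by these germs, such that $h_{\Phi+g}=h_\Phi e^{-\tau g}$ for every pluriharmonic function $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
In view of (a), the problem is local. We use coordinates $(y,\zeta)$ as in (iii) on a neighborhood of $Y\times\overline B$, where $B$ is a ball, and we shrink $Y$ when necessary.

\step{one}{A filtration.}
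Let $\mu$ be a common log resolution of $\fm$ and of the singularities of $\Phi$. Let $D_i=\{u_i=0\}$ be the components of the resulting normal crossing divisor. Locally $\Phi\circ\mu=\sum a_i\log|u_i|^2+v$, with $v$ continuous.

Fix $c\in(0,1]$. Call $D_i$ \emph{critical} if $ca_i$ is a positive integer. Put $b_i=\lceil ca_i\rceil-1$ if $a_i>0$, and $b_i=0$ otherwise. For a holomorphic function $f$, set $F=(f\circ\mu)\,{\rm Jac}(\mu)/\prod u_i^{b_i}$, so that
\begin{equation}\label{model}
\mu^*\big(|f|^2e^{-s\Phi}dV\big)=|F|^2e^{-sv}\prod|u_i|^{2(b_i-sa_i)}\,dV.
\end{equation}
As $s$ increases to $c$, the number $b_i-sa_i$ decreases to $-1$ if $D_i$ is critical, and to a limit greater than $-1$ otherwise.

For $\kappa\geq0$, let $\cI_{c,\kappa}$ be the coherent ideal of those $f$ for which $F$ is holomorphic and vanishes on every intersection of $\kappa+1$ critical divisors. By \eqref{model}, this condition means that the local integrals of $|f|^2e^{-s\Phi}$ are $O((c-s)^{-\kappa})$. So it does not depend on $\mu$. We have $\cI_{c,0}=\cI(c\Phi)$. For large $\kappa$ we have $\cI_{c,\kappa}=\cI(s\Phi)$, where $s<c$ is close to $c$. These ideals thus form a finite chain
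\[
\cO=\cI^0\supset\cI^1\supset\dots\supset\cI^e=\cI(\Phi),
\]
whose successive quotients $\cG^k=\cI^k/\cI^{k+1}$ are of the form $\cG_{c,\kappa}=\cI_{c,\kappa}/\cI_{c,\kappa-1}$ with $\kappa\geq1$.

Let $D_I$ run over the connected components of the intersections of $\kappa$ critical divisors. The map $f\mapsto(F|_{D_I})_I$ is injective on $\cG_{c,\kappa}$. Near a point of $Y$ lying on no other component of the zero set of $\cI(\Phi)$, we have $F|_{D_I}=0$ unless $\mu(D_I)\subset Y$. Hence $\cG_{c,\kappa}$ is an $\cO_Y$-module there.

By generic smoothness and generic base change, there is an open set $Y^\circ\subset Y$ of such points, with nowhere dense analytic complement, over which the following hold. Every stratum of $\sum D_i$ lying over $Y$ is submersive onto $Y^\circ$ or empty. The sheaves $\cG^k$ and their quotients
\[
\cQ^k=(\cI^k+J)/(\cI^{k+1}+J)
\]
are locally free. Finally, the fiber of $\cG_{c,\kappa}$ at $y$ injects into the space of sections over the manifolds $D_{I,y}=D_I\cap\mu^{-1}(y)$.

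\step{two}{Over $Y^\circ$, each bundle $\cG_{c,\kappa}\otimes\det(\fm/\fm^2)$ has an intrinsic continuous Hermitian metric.}
Let $y\in Y^\circ$, and let $\varrho$ be any holomorphic retraction of a small neighborhood of $y$ onto $Y$. For $f\in\cI_{c,\kappa}$ set
\begin{equation}\label{res}
|f|^2_{c,\kappa}(y)=\lim_{s\uparrow c}\,(c-s)^\kappa\int_{\varrho^{-1}(y)}|f|^2e^{-s\Phi}\,\frac{dV}{\varrho^*dV_Y}.
\end{equation}
At each point of $\mu^{-1}(y)$, the components of $\varrho\circ\mu$ and the $u_i$ are part of a coordinate system. So \eqref{model} can be integrated along the fibers.

Locally, $F$ belongs to the ideal generated by the products of all but $\kappa$ of the critical coordinates. Moreover, $\delta|u|^{-2+2\delta}$ tends to $\pi$ times the Dirac mass at $0\in\bC$ as $\delta\to0$. It follows that the limit \eqref{res} exists, locally uniformly in $y$. It is the sum over $I$ of the integrals over $D_{I,y}$ of
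\[
\frac{\pi^\kappa}{\prod_{i\in I}a_i}\,|F|^2e^{-cv}\prod_{i\notin I}|u_i|^{2(b_i-ca_i)},
\]
taken against the measure induced by the Poincar\'e residue on $D_I$ and divided by $dV_Y$. On the strata which contribute we have $\varrho\circ\mu=\mu$. Hence \emph{the result does not depend on $\varrho$}. It depends only on the class of $f$ in the fiber of $\cG_{c,\kappa}$, and it is positive definite by the choice of $Y^\circ$. The factor $\det(\fm/\fm^2)$ accounts for the choice of $dV/dV_Y$.

The same local expression shows that, for $f\in\cI_{c,\kappa}$ and $f'\in\cI_{c,\kappa'}$ with $\kappa'<\kappa$,
\begin{equation}\label{cross}
\int_{\varrho^{-1}(y)}|f|\,|f'|\,e^{-s\Phi}=O\big((c-s)^{-\kappa'}\big),
\end{equation}
locally uniformly in $y$. From now on $\varrho(y,\zeta)=y$.

\step{three}{Let $\xi$ be a holomorphic family of functionals as in Proposition \ref{known}{\rm(c)} which annihilates $\cI_{c,\kappa-1}$. Let $|\xi|_{c,\kappa}$ be the dual norm of the induced section of $\cG_{c,\kappa}^*$. Then $\log|\xi|_{c,\kappa}$ extends from $Y^\circ$ to a psh function on $Y$, unless it is identically $-\infty$.}
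Let $\|\xi_y\|_s$ be the norm for the weight $s\Phi$ on $B$. We will show that
\begin{equation}\label{limit}
\lim_{s\uparrow c}\,(c-s)^{-\kappa}\|\xi_y\|_s^2=|\xi|^2_{c,\kappa}(y)\qquad(y\in Y^\circ),
\end{equation}
with a locally uniform upper bound on $Y^\circ$. The logarithms of the functions on the left are psh on $Y$. By the maximum principle on discs with boundary in $Y^\circ$, the upper bound is then locally uniform on $Y$. The claim follows.

Work near $y_0\in Y^\circ$. Choose $M$ larger than the order of $\xi$, with $\fm^M\subset\cI(\Phi)$ near $y_0$. Choose functions $e_i$, polynomial in $\zeta$, which lift frames of all the $\cG_{c',\kappa'}$ with $c'\leq c$. Say that $e_i$ has type $(c_i,\kappa_i)$. The $e_i$ form a basis of $\cO/\cI(c\Phi)$ over $\cO_Y$.

Let $s$ be close to $c$, and let $f$ have norm at most $1$ in $L^2(B,e^{-s\Phi(y,\cdot)})$. By Taylor's formula and the Cauchy estimates, on a fixed small ball $B_0$ we can write
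\[
f=\sum\lambda_ie_i(y,\cdot)+f'.
\]
Here $f'$ is a combination of finitely many fixed sections of $\cI(c\Phi)$, with uniformly bounded holomorphic coefficients. By \eqref{model}, the norm of $f'$ on $B_0$ is bounded, and so is the norm of $\sum\lambda_ie_i$. The positivity of the forms \eqref{res} forces $\lambda_i=0$ whenever $c_i<c$.

For $c_i=c$, consider the Gram matrix on $B_0$ of the functions $(c-s)^{\kappa_i/2}e_i$. By \eqref{res} and \eqref{cross}, it converges locally uniformly to a positive definite block diagonal matrix, with one block for each value of $\kappa_i$. Hence $\lambda_i=O((c-s)^{\kappa_i/2})$. By \eqref{cross} with $\kappa'=0$, the scalar product of $\sum\lambda_ie_i$ and $f'$ tends to $0$. Setting $f_0=\sum_{\kappa_i=\kappa}\lambda_ie_i$, we obtain
\[
(c-s)^{-\kappa}|f_0|^2_{c,\kappa}\leq1+o(1),\qquad\xi_y(f)=\xi_y(f_0)+O\big((c-s)^{(\kappa+1)/2}\big).
\]
This proves the upper bound in \eqref{limit}, locally uniformly in $y$.

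For the lower bound, fix $y$. The function $e^{-c\Phi(y,\cdot)}$ is locally integrable on a punctured neighborhood of $0$. By Cartan's Theorem B, there is a holomorphic function $\chi$ near $\overline B$ which equals $1+O(|\zeta|^M)$ at $0$ and belongs to $\cI(c\Phi(y,\cdot))$ away from $0$. For any constant combination $f_0$ of the $e_i$ of type $(c,\kappa)$, we have $\xi_y(\chi f_0)=\xi_y(f_0)$. The squared norm of $\chi f_0$ on $B$, multiplied by $(c-s)^\kappa$, tends to $|f_0|^2_{c,\kappa}$. This proves \eqref{limit}.

\step{four}{Determinants.}
Over $Y^\circ$, give $\cQ^k\otimes\det(\fm/\fm^2)$ the quotient metric. The sheaf $\cO/J$ has two filtrations, by the $\cI^k$ and by the powers of $\fm$, and the graded pieces of both are $\cO_Y$-modules. Their common refinement gives an isomorphism
\[
\bigotimes_k\det\cQ^k\simeq\det\gr(\cO/J),
\]
canonical up to sign. This defines $h_\Phi$ on $Y^\circ$ without any choice of retraction, which proves (a). Formula \eqref{res} gives (b), with $\tau=\sum c_k\rk\cQ^k$, where $c_k\in(0,1]$ is the number $c$ attached to $\cG^k$.

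It remains to check the positivity. Let $\cE$ be the free $\cO_Y$-module spanned by the functionals $\partial^\alpha|_0$ with $\zeta^\alpha\notin J$. It is the dual of $\cO/J$. Let $\cE^k\subset\cE$ be the annihilator of $\cI^k$. These sheaves are coherent and saturated, so they are subbundles outside a set of codimension two. We have $\cE^0=0$, and $\cE^e=\cE$ by (iii). On $Y^\circ$ we have $\cE^{k+1}/\cE^k=(\cQ^k)^*\subset(\cG^k)^*$.

By Step three, the logarithm of the norm of any local section of $\cE^{k+1}/\cE^k$ is psh on $Y^\circ$. So this bundle is Griffiths seminegative, and so is its determinant, by regularization \cite[\S3]{BP}. Now take a local frame of $\cE^{k+1}/\cE^k$ at a point of $Y\setminus Y^\circ$ where all the $\cE^k$ are subbundles. By Step three and Hadamard's inequality, its Gram determinant is locally bounded. Hence the logarithm of the norm of a frame of $\det\cE$ extends to a psh function outside codimension two, and then to all of $Y$. In our coordinates $\det\cE=\Lambda^*$, which ends the proof.
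\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\noindent We start with (2). Let $\cY$ be the total space of $f^*E$, with zero section $Y$, so that $\fm/\fm^2=f^*E^*$. Let $\sigma:\cY\to N$ be the natural map. We write line bundles additively and omit pull-backs.

\step{one}{The ideals.}
Let $Q'$ be the kernel of $f^*E^*\to Q$, and let $\mathfrak n\subset\fm$ be the inverse image of $Q'\subset\fm/\fm^2$. For $m\geq1$ put
\[
J=\sum_{i+2l\geq m}\fm^i\mathfrak n^l.
\]
Choose linear fiber coordinates adapted to $Q'$. Give weight $2$ to those in $Q'$ and weight $1$ to the others. Then $J$ is generated by the monomials of weight at least $m$, and $\fm^m\subset J\subset\fm$. The bundle $\gr(\cO/J)$ is filtered with graded pieces $S^iQ\otimes S^lQ'$, for $i+2l<m$.

For $m=1$ we have $R=1$ and $\Lambda=\det E^*$. In general, if $Q$ and $Q'$ are both nonzero, then
\[
\Lambda=(R+\beta)\det E^*+(\alpha-\beta)\det Q.
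\]
Here $\alpha$ (resp.\ $\beta$) is the sum, over the monomials of weight less than $m$, of the exponent of one fixed variable of weight $1$ (resp.\ $2$). The barycenter of the corresponding simplex gives $\alpha\sim Rm/(p+1)$ and $\beta\sim Rm/(2p+2)$. Thus
\begin{equation}\label{ratio}
\eta_m:=\frac{\alpha-\beta}{R+\beta}\longrightarrow1\qquad(m\to\infty).
\end{equation}

\step{two}{Local metrics.}
Let $\psi$ and $L$ be given by Theorem \ref{pot}, with $\nu(\psi|_{S_0},C_0)\geq m+p$. Cover $C_0$ by small open sets $C_\nu$. Using coordinates, choose biholomorphisms $\iota_\nu$ from a neighborhood of the zero section of $N|_{C_\nu}$ onto an open subset of $S_0$, inducing the identity on $C_\nu$ and on its normal bundle. Let $g_\nu$ be a local potential of $\omega$. Near $Y_\nu=(\pi\circ f)^{-1}(C_\nu)$ in $\cY$, we define the psh function
\[
\Phi_\nu=(\psi+\ep g_\nu)\circ\iota_\nu\circ\sigma.
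\]
We check (ii) and (iii) on each connected component of $Y_\nu$. If $\zeta$ denotes the fiber coordinates, then $\Phi_\nu\leq(m+p)\log|\zeta|^2+O(1)$. Hence $\cI(\Phi_\nu)\subset\fm^m\subset J$.

The map $f$ is a submersion outside a nowhere dense analytic set. Near a point where it is, $\sigma$ is a submersion off the zero section. So near such a point the zero set of $\cI(\Phi_\nu)$ is contained in $\sigma^{-1}(L')$, where $L'=\iota_\nu^{-1}(L)$. For general $x\in C_\nu$, the set $L'\cap N_x$ has dimension at most $a$ at the origin. Since $p\leq r-a$, the origin is an isolated point of its intersection with a general $p$-plane. Therefore $\sigma^{-1}(L')$ has dimension $\dim Y$ at some point of each component of $Y_\nu$. This shows that $\Phi_\nu\not\equiv-\infty$ and proves (ii).

Proposition \ref{residue} now gives a semipositively curved metric $h_\nu$ on $\Lambda|_{Y_\nu}$.

\step{three}{The metrics glue.}
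In a local trivialization of $N$, the transition map $F=\iota_\nu^{-1}\circ\iota_{\nu'}$ can be written as
\[
F(x,z)=\big(x'(x,z),\,M(x,z)z\big),\qquad x'(x,0)=x,\quad M(x,0)={\rm Id},
\]
where $M$ is a holomorphic matrix. It lifts to the total space of $E$ over $G_p$ by the formula
\[
\widetilde F(x,E,z)=\big(x'(x,z),\,M(x,z)E,\,M(x,z)z\big),\qquad z\in E.
\]
This is a local biholomorphism, and it induces the identity on the zero section and on its normal bundle.

Near a point where $f$ is a submersion, $Y$ is the product of an open subset of $G_p$ with a ball. So $\widetilde F\times{\rm id}$ is a local automorphism of $\cY$ covering $F$. It acts trivially on $\cO/\fm$ and on $\fm/\fm^2$. Hence it preserves $\mathfrak n$ and $J$, and it acts trivially on $\Lambda$. It pulls $\Phi_\nu$ back to $\Phi_{\nu'}$, up to a pluriharmonic function which equals $\ep(g_\nu-g_{\nu'})$ on $Y$.

By Proposition \ref{residue}(a) and (b), the constant $\tau$ is the same for all charts, and
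\[
h_\nu e^{\tau\ep g_\nu}=h_{\nu'}e^{\tau\ep g_{\nu'}}
\]
at general points. Both sides have quasi-psh weights, so the equality holds everywhere. We obtain a global singular metric on $\Lambda$ with curvature at least $-\tau\ep\omega\geq-R\ep\omega$.

\step{four}{Conclusion.}
Taking $m=1$ proves (2) when $Q=0$, and hence also when $Q=f^*E^*$. In the other cases, Step three gives a metric on $\det E^*+\eta_m\det Q$ with curvature at least $-\ep\omega$. For $m$ large, put $\delta=\min(1,1/\eta_m)$ and write
\[
\det E^*+\det Q=\delta(\det E^*+\eta_m\det Q)+(1-\delta)\det E^*+(1-\delta\eta_m)\det Q.
\]
The last two coefficients are nonnegative, and they tend to $0$ by \eqref{ratio}. The bundles $E^*$ and $Q$ are quotients of the pull-back of $N^*_{C/X}$. So their determinants have smooth metrics with curvature at least $-K\omega$, for a fixed $K$. This proves (2).

For (1), apply (2) with $Y=G_p$ and $Q=0$. We get functions $u_\ep$ on $G_p$ with $\vartheta+\ep\pi^*\omega+dd^cu_\ep\geq0$. By Lemma \ref{compact}, after adding constants, they have a limit $u$ along some sequence $\ep\to0$. It satisfies $\vartheta+dd^cu\geq0$. The last assertion of the theorem is the contrapositive of (1). \qed

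\section{Curves and foliations}

\begin{proof}[Proof of Theorem \ref{curves}]
Here $C_0=C$. Let $e$ be the number of indices with $\ell_i\geq0$. We may assume $t>e$, as otherwise \eqref{ineq} is obvious. Let $N_+\subset N$ be the step of the Harder--Narasimhan filtration with positive slopes. The slopes of its dual are $\ell_{e+1},\dots,\ell_r$.

Let $Y\to C$ be the bundle of pairs $E'\subset E\subset N$ with $\dim E=t$, $\dim E'=t-e$ and $E'\subset N_+$. It is a projective manifold which maps onto $G_t$. By Theorem \ref{main}(2), the line bundle
\[
H=\det E^*+\det E'^*=2\det E'^*+\det(E/E')^*
\]
is psef. It is also ample over $C$, so $H+\delta Y_x$ is big for every rational $\delta>0$, where $Y_x$ is a fiber. The direct image of $mH$ on $C$ is a subsheaf of
\[
(\Lambda^{t-e}N_+^*)^{\otimes2m}\otimes(\Lambda^eN^*)^{\otimes m}.
\]
The maximal slope of this bundle is $m\sum_{i\leq t}\min(\ell_i,2\ell_i)$. For $m$ large and divisible, the bundle has a nonzero section after a twist of degree $m\delta$. Letting $\delta\to0$ gives \eqref{ineq}.

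\medskip

We turn to the converse. Let $I_+$ and $I_-$ be the sets of indices $i\leq t$ with $\ell_i\geq0$ and $\ell_i<0$ respectively. We claim that there is a globally generated extension on $\bP^1$
\[
0\to\bigoplus_{i\in I_-}\cO(2\ell_i)\to W\to\bigoplus_{j\in I_+}\cO(\ell_j)\to0.
\]
It suffices to have $H^1(W(-1))=0$. By Serre duality, the extension class is a family of linear forms $\epsilon_{ij}$ on the spaces $H^0(\cO(\ell_j-2\ell_i-2))$. The vanishing means that the pairing $\sum\epsilon_{ij}(f_jg_i)$ has no kernel in the variable $g$. Here $f_j$ and $g_i$ are polynomials of degree less than $\ell_j$ and $-2\ell_i$ respectively.

Choose $-2\sum_{I_-}\ell_i$ distinct points of $\bC$. By \eqref{ineq}, we can label them by pairs $(i,j)\in I_-\times I_+$ so that each $i$ occurs exactly $-2\ell_i$ times and each $j$ at most $\ell_j$ times. Let $\epsilon_{ij}$ be the sum of the evaluations at the points labelled $(i,j)$. By Lagrange interpolation, the $f_j$ can take arbitrary values at their points, while the $g_i$ are determined by their values. This proves the claim.

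Let $S'$ be the fiber product of the total spaces of $W^*$ and $\bigoplus_{I_-}\cO(-\ell_i)$ over that of $\bigoplus_{I_-}\cO(-2\ell_i)$, where the second map squares each coordinate. It is smooth and quasi-projective, and its zero section $C$ has conormal bundle $\bigoplus_{i\leq t}\cO(\ell_i)$. The sections of $W$ give regular functions $w_1,\dots,w_M$ on $S'$ whose common zero set is $C$.

Let $S''$ be the total space of the pull-back of $\bigoplus_{i>t}\cO(-\ell_i)$ to $S'$, and let $\overline S$ be a smooth projective compactification. Take $X=\overline S\times(\bP^1)^M$, and let $S_0\simeq S''$ be the graph of $(e^{w_1},\dots,e^{w_M})$. The conormal bundle of $C$ in $S_0$ is $\bigoplus\cO(\ell_i)$.

The set $\{w=0\}\subset S_0$ is algebraic of dimension $1+r-t$. Conversely, on any algebraic $Z\subset S_0$ containing $C$, both $w_i$ and $e^{w_i}$ are restrictions of rational functions on the Zariski closure. The exponential is transcendental, so $w_i$ is constant on $Z$, and hence zero. The transcendental rank is therefore exactly $t$.
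\end{proof}

\begin{remark}\label{sharp}
The example $N^*=\cO^t\oplus\cO(-1)^{r-t}$ shows that Theorem \ref{main}(1) fails for every $p>t$. The example $N^*=\cO(2)\oplus\cO(-1)$, $t=2$, has a quotient $Q$ with $\deg Q=-\deg N^*=-1$. So in Theorem \ref{main}(2) the factor $\det E^*$ can neither be dropped nor be replaced by a smaller multiple.
\end{remark}

\begin{proof}[Proof of Corollary \ref{fol}]
As in \cite{CP19, Ou}, let $S_0\subset X_0\times X_0$ be the analytic graph of $\cF$. It is a neighborhood of the diagonal in the set of pairs of points lying on a common local leaf. The normal bundle of the diagonal in $S_0$ is $\cF|_{X_0}$. By Theorem \ref{main}, it suffices to show that the algebraic rank of $\cF$ is at least the number $a$ attached to $S_0$.

Say that an irreducible compact subvariety of $X$ is \emph{tangent} if it meets $X_0$ and is tangent to $\cF$ at its general point. Its intersection with $X_0$ then lies in a single leaf. Let $Z\subset S_0$ be an algebraic set realizing $a$, with Zariski closure $W$. For general $x$, the fiber $W_x$ has dimension $a$. It contains $Z_x$, which has dimension at least $a$ at $x$ and lies in the local leaf. So there is a tangent subvariety of dimension $a$ through $x$.

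The rest is the usual construction of the algebraic part, as in \cite{LPT} for projective manifolds. The cycle space of $X$ has countably many irreducible components, all compact \cite{Fuj, Lie}, and tangency is a constructible condition. Hence there is a compact irreducible covering family $(Z_u)_{u\in T}$ of cycles of some dimension $b\geq a$, with general member irreducible and tangent, such that no tangent subvariety through a very general point has dimension greater than $b$.

Suppose that several members pass through a general point. Let $\mathcal U$ be the universal family. Then $\mathcal U\times_X\mathcal U$ has a component, other than the diagonal, which dominates both factors. For very general $u$, it gives an irreducible family of members $Z_{u'}\neq Z_u$ through the general points of $Z_u$. These sweep out an irreducible compact subvariety strictly containing $Z_u$. The general point of this subvariety lies on the leaf containing $Z_u\cap X_0$. So the subvariety is tangent, contradicting the choice of $b$.

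Hence $\mathcal U\to X$ is bimeromorphic. The map $X\dashrightarrow T$ induces a subfoliation of $\cF$ of rank $b\geq a$.
\end{proof}

\noindent The range of $p$ in Corollary \ref{fol} is optimal. Take the product of $T_{\bP^a}$, $a\geq1$, with a linear foliation of rank $t$ and algebraic rank zero on a torus. For $p>t$, all summands of $\Lambda^p\cF^*$ have negative degree on the lines of $\bP^a$, so $\det E^*$ is not psef.

On the other hand, the second example of Remark \ref{sharp} does not come from a foliation. We have not been able to settle the following.

\begin{question}
Let $\cF$ be a foliation of algebraic rank zero on a compact K\"ahler manifold. Is $\cF^*$ nef on the very general member of every covering family of curves contained in $X_0$?
\end{question}

\end{document}
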